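# A short proof of partial regularity for quasiconvex energies with a singular convex potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans, Kneuss and Tran proved that minimizers of $\int F(u,Du)+f(u)$ are $C^{1,\alpha}$, $\alpha<1/4$, on an open set of full measure. Here $F$ is strongly quasiconvex, and $f$ is convex and infinite outside a bounded convex set. We prove this theorem, with exponent $1/2$, from a single energy comparison with the solution of the linearized system. Hardy's inequality and the pigeonhole principle select the cut-offs. The proof needs no blow-up, nonlinear Caccioppoli inequality, harmonic approximation lemma or higher integrability.

## 1. The theorem

Let $U\subset\mathbb R^n$ be bounded and open, let $K\subset\mathbb R^k$ be bounded, open and convex, and let $\mathbb M$ be the space of real $k\times n$ matrices. Consider
$$I[v]=\int_U F(v,Dv)+f(v)\,dx .$$
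We assume that $f:\mathbb R^k\to[0,\infty]$ is convex and is finite exactly on $K$. We assume that $F:\mathbb R^k\times\mathbb M\to\mathbb R$ satisfies the following, for some $\gamma,\Lambda>0$ and all $z,z',P$.

- **(F1)** $\int_B F(z,P+D\zeta)-F(z,P)\ge\gamma\int_B|D\zeta|^2$ for all balls $B$ and all $\zeta\in C_c^1(B;\mathbb R^k)$.
- **(F2)** $D_P^2F$ is continuous on $\mathbb R^k\times\mathbb M$, and $|D_P^2F|\le\Lambda$.
- **(F3)** $F(z,P)\ge\gamma|P|^2-\Lambda$.
- **(F4)** $|F(z,P)-F(z',P)|\le\Lambda(1+|P|^2)|z-z'|$.

These are the hypotheses of [EKT], except that we do not require $f$ to be smooth or to blow up at $\partial K$. The continuity in (F2) is the usual standing assumption. It is not displayed among the hypotheses of [EKT], but it is used there, for instance in Step 4 of the proof of Lemma 2.2.

A *minimizer* is a map $u\in H^1(U;\mathbb R^k)$ such that $I[u]<\infty$ and $I[u]\le I[v]$ for all $v\in u+H^1_0(U;\mathbb R^k)$. In particular, $u\in K$ almost everywhere. Write $\langle g\rangle_B$ for the average of $g$ over $B$. For $B=B(x,r)\subset U$, put
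$$m(x,r)=\big(\langle u\rangle_B,\langle Du\rangle_B\big),\qquad E(x,r)=\big\langle|Du-\langle Du\rangle_B|^2\big\rangle_B .$$

**Theorem.** *Let $u$ be a minimizer. Let $U_0$ be the set of $x\in U$ such that, as $r\to0$, $E(x,r)\to0$ and $m(x,r)$ converges to a point of $K\times\mathbb M$. Then $U_0$ is open, $|U\setminus U_0|=0$, and $u\in C^{1,1/2}_{\rm loc}(U_0;K)$.*

This contains the main result of [EKT], namely Theorem 3.1 and its special case $F=F(P)$, Theorem 2.5. Those give local $C^{1,\alpha}$ regularity on the same set for $\alpha<1/4$.

### Previous proofs

For $f=0$, partial regularity is due to Evans [E]. Dependence on $(x,u)$ was treated by Fusco–Hutchinson [FH], Giaquinta–Modica [GM] and Acerbi–Fusco [AF]. There are two main routes.

*Blow-up with strong convergence.* This is the method of Evans–Gariepy [EG]. It is followed in [EKT], the only treatment I know of singular $f$ in the generality above. The argument there is by contradiction. It proves strong convergence of rescaled minimizers through limit measures, identifies the limit equation in a second lemma, and treats the dependence of $F$ on $u$ in a third (see Section 5).

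*Caccioppoli inequality and linearization.* One first proves a Caccioppoli inequality by hole filling and an iteration lemma. A separate argument then shows that $u$ is close to a solution of a linear system. It uses reverse Hölder inequalities [GM], compactness [E, DGG], or Lipschitz truncation [DLSV]. The most elementary version I know is due to Bärlin, Gmeineder, Irving and Kristensen [BGIK]. It treats $F=F(P)$ and $f=0$, and combines the Caccioppoli inequality with the Euler–Lagrange system and a duality argument based on global $W^{2,p}$ estimates.

Dependence on $u$ is usually handled with Gehring's lemma. This is also the case in the recent work [DKMS], which bounds the dimension of the singular set for finite integrands. For integrands convex in the gradient, there are elementary proofs by Hamburger [H] and Schmidt [S]. For singular $f$ and particular liquid crystal energies, finer results are known in dimension two [BP] and dimension three [GT].

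### What is new

The contribution is the proof of the Proposition in Section 3. It shows, using one competitor and one pointwise inequality, that $u$ is close **in $H^1$** to its linear replacement. This replaces both halves of the second route and all three lemmas of the first. The singular potential and the dependence on $u$ are handled in the same step. The exponent $1/2$ and the weaker assumptions on $f$ require no extra work.

Several ingredients are borrowed. Comparison with a constant-coefficient system is classical; see [G, GM]. The second-difference identity behind (6) and the use of convexity in (10) appear in [EKT]. Choosing a layer of small energy is De Giorgi's slicing argument [DG]. Its analogue for truncations in the target is familiar from lower semicontinuity theory; see [FM].

## 2. Standard tools

Besides Poincaré's inequality, the Lax–Milgram lemma and Lebesgue's differentiation theorem, we use three textbook facts.

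**Hardy's inequality.** *If $B$ is a ball, $d=\operatorname{dist}(\cdot,\partial B)$ and $\varphi\in H^1_0(B;\mathbb R^k)$, then $\int_B|\varphi|^2/d^2\le4\int_B|D\varphi|^2$.*

Indeed, for $B=B(0,r)$, the field $Y=y/(r^2-|y|^2)$ satisfies $\operatorname{div}Y-|Y|^2\ge1/(4d^2)$. For $\varphi\in C_c^\infty$, expand $0\le\int|D\varphi+\varphi\otimes Y|^2$ and integrate by parts.

**Interior estimate** [G, Chapter III]. *Let $\mathcal A$ be a constant bilinear form on $\mathbb M$ with $|\mathcal A|\le\Lambda$ and $\int\mathcal A(D\zeta,D\zeta)\ge\gamma\int|D\zeta|^2$ for all test functions $\zeta$. Let $g\in H^1_{\rm loc}(B(y,s);\mathbb R^k)$ be $\mathcal A$-harmonic, meaning that $\int\mathcal A(Dg,D\zeta)=0$ for all test functions in that ball. Then $g$ is smooth, its partial derivatives are $\mathcal A$-harmonic, and*
$$|g(y)|^2+s^2|Dg(y)|^2\le C(n,k,\gamma,\Lambda)\,\langle|g|^2\rangle_{B(y,s)} .$$

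**Campanato's criterion** [G, Chapter III]. *If $E(x,s)\le Cs$ for all $x$ near $x_0$ and all $0<s\le s_0$, then $Du\in C^{0,1/2}$ near $x_0$.*

## 3. The comparison

Fix $m_0=(a_0,A_0)\in K\times\mathbb M$ and $\rho\in(0,1]$ with $\overline B(a_0,2\rho)\subset K$. Constants $C$ depend only on the data of Section 1 and on $m_0,\rho$. They never depend on the ball or on the parameters $N,t,\tau$ below.

Let $\mathcal A=D_P^2F(m_0)$. Apply (F1) at $m_0$ to $s\zeta$, divide by $s^2$ and let $s\to0$. This gives $\int\mathcal A(D\zeta,D\zeta)\ge2\gamma\int|D\zeta|^2$.

Given $B=B(x,r)\subset U$, write $(a,A)=m(x,r)$ and $E=E(x,r)$. By Lax–Milgram, there is a unique $\mathcal A$-harmonic map $h\in u+H^1_0(B;\mathbb R^k)$. Put
$$\varphi=u-h,\qquad H=Dh-A,\qquad\text{so that}\quad Du-A=H+D\varphi .$$
Then
$$\int_B\mathcal A(H,D\zeta)=0\quad\text{for all }\zeta\in H^1_0(B;\mathbb R^k),\qquad \langle|H|^2+|D\varphi|^2\rangle_B\le CE. \tag{1}$$
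The estimate follows by taking $\zeta=\varphi$.

**Proposition.** *For each integer $N\ge1$ there is $\delta_N\in(0,\rho]$ such that, if*
$$|m(x,r)-m_0|+\sqrt{E}+r\le\delta_N, \tag{2}$$
*then*
$$\big\langle|Du-Dh|^2\big\rangle_{B(x,r/2)}\le C\Big(\frac EN+4^Nr\Big).$$

The idea is to test minimality with $h$ and quasiconvexity with $\varphi$. The two integrands differ approximately by $\mathcal A(H,D\varphi)$, which has integral zero. This approximation can fail near $\partial B$, where $h$ is not controlled pointwise, and where $|\varphi|$ is large. We cut off both regions.

*Proof.* **Step 1: the integrand.** Set
$$G(z,P)=F(z,A+P)-F(a,A)-D_PF(a,A)\cdot P .$$
Since $|(a,A)-m_0|\le1$, local boundedness of $F$ and Taylor's formula give $|F(a,A)|+|D_PF(a,A)|\le C$. Hence, by (F2)–(F4) and the boundedness of $K$, for all $z\in K$ and $P\in\mathbb M$,
$$|G(z,P)-G(a,P)|\le C|z-a|(1+|P|^2), \tag{3}$$
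$$|G(z,P)|\le C(|z-a|+|P|^2), \tag{4}$$
$$G(z,P)\ge\tfrac\gamma2|P|^2-C. \tag{5}$$

Choose $\kappa>0$ such that $|D_P^2F-\mathcal A|\le1/N$ within distance $3\kappa$ of $m_0$. Let $\sigma=\min\{\rho,\,1/N,\,\kappa,\,\kappa/(2\Lambda N)\}$, and require $\delta_N\le\sigma$. Then, for $|P|\le\sigma$ and **every** $Q\in\mathbb M$,
$$|G(a,P+Q)-G(a,P)-G(a,Q)-\mathcal A(P,Q)|\le\frac{|P|^2+|Q|^2}{N}. \tag{6}$$
Indeed, the expression inside the absolute value equals
$$\int_0^1\!\!\int_0^1\big[D_P^2F(a,A+sP+s'Q)-\mathcal A\big](P,Q)\,ds\,ds' .$$
If $|Q|\le\kappa$, its modulus is at most $|P||Q|/N$. If $|Q|>\kappa$, its modulus is at most $2\Lambda\sigma|Q|\le|Q|^2/N$.

**Step 2: a layer of small energy.** On $B$, define
$$d=\operatorname{dist}(\cdot,\partial B),\qquad e=|H|^2+|D\varphi|^2+\frac{|\varphi|^2}{d^2},\qquad b=|u-a|+|h-a| .$$
Note that $|\varphi|\le b\le2|u-a|+r\sqrt e$ and $\langle|Du|^2\rangle_B=|A|^2+E\le C$. So (1) and the inequalities of Hardy and Poincaré give
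$$\langle e\rangle_B\le CE,\qquad\langle b^2\rangle_B\le Cr^2. \tag{7}$$

Consider the $N$ sets
$$S_t=\{t<d/r<2t\}\cup\{t<|\varphi|<2t\},\qquad t=2^{-N-1},\,2^{-N-2},\dots,2^{-2N}.$$
Each point of $B$ lies in at most two of them. We can therefore fix $t$ such that $S=S_t$ satisfies
$$\int_Se\le\frac2N\int_Be. \tag{8}$$
We have $4^{-N}\le t\le\min\{1/4,1/N\}$. Let $B'=\{d>tr\}$, a ball containing $B(x,r/2)$.

For $y\in B'$, apply the interior estimate on $B(y,tr)$ to $h-a$ and to the columns of $H$. By (7),
$$|h(y)-a|^2+|H(y)|^2\le Ct^{-n}(r^2+E)\le C4^{nN}\delta_N^2 .$$
Now fix $\delta_N\le\sigma$ so small that the right side is at most $\sigma^2$. Then
$$|h-a|\le\sigma\quad\text{and}\quad|H|\le\sigma\qquad\text{on }B'. \tag{9}$$
In particular, $h(B')\subset\overline B(a_0,2\rho)\subset K$.

**Step 3: minimality and quasiconvexity.** Let $\theta:[0,\infty)\to[0,1]$ be smooth, with $\theta=0$ on $[0,t]$, $\theta=1$ on $[2t,\infty)$, and $|\theta'|\le2/t$. Put
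$$\eta=\theta(d/r),\qquad w=u-\eta\varphi=(1-\eta)u+\eta h,\qquad\zeta=\eta\,\big(1-\theta(|\varphi|)\big)\varphi .$$
We have $|D\eta|\le4/d$, and the smooth map $z\mapsto(1-\theta(|z|))z$ has Lipschitz constant at most $5$. Hence $u-w$ and $\zeta$ belong to $H^1_0(B';\mathbb R^k)$, and
$$|Du-A|^2+|Dw-A|^2+|D\zeta|^2\le Ce .$$
Also $w\in K$ and $|w-a|\le b$ almost everywhere on $B'$.

The subgradients of the convex function $f$ are bounded on the compact set $\overline B(a_0,2\rho)\subset K$. Thus, on $B'$,
$$f(w)-f(u)\le\eta\,\big(f(h)-f(u)\big)\le C|h-u|\le Cb. \tag{10}$$

Define
$$X=\big[G(u,Du-A)-G(w,Dw-A)\big]-\big[G(a,D\zeta)-\gamma|D\zeta|^2\big]-\mathcal A(H,D\zeta),$$
and integrate its three terms over $B'$.

- The first bracket has the same integral as $F(u,Du)-F(w,Dw)$, because $\int_{B'}D(u-w)=0$. By minimality and (10), this integral is at most $C\int_Bb$.
- The second bracket has nonnegative integral by (F1), which extends to $H^1_0$ by density and (4).
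- The last term has integral zero by (1).

Therefore
$$\int_{B'}X\le C\int_Bb. \tag{11}$$

**Step 4: a pointwise bound.** We claim that, almost everywhere on $B'$,
$$X\ge\frac\gamma4|D\varphi|^2-C\Big(\mathbf 1_S+\frac1N\Big)e-\frac{Cb}{t}. \tag{12}$$

*On $S$*, this holds because $|X|\le C(e+b)$ by (4), and $|D\varphi|^2\le e$.

On $B'\setminus S$ we have $d\ge2tr$, so $\eta=1$, $w=h$ and $Dw-A=H$. Two cases remain.

*Where $|\varphi|\ge2t$*, we have $D\zeta=0$. By (5), (4) and (9),
$$X=G(u,H+D\varphi)-G(h,H)\ge\tfrac\gamma4|D\varphi|^2-C .$$
This gives (12), since $b/t\ge|\varphi|/t\ge1$ here.

*Where $|\varphi|\le t$*, we have $D\zeta=D\varphi$, so
$$X=\gamma|D\varphi|^2+G(u,H+D\varphi)-G(h,H)-G(a,D\varphi)-\mathcal A(H,D\varphi).$$
Here $b\le|\varphi|+2|h-a|\le3/N$. By (3), replacing the first arguments $u$ and $h$ by $a$ costs at most $Cb(1+e)\le Cb+Ce/N$. Then (6), with $P=H$ and $Q=D\varphi$, gives
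$$X\ge\gamma|D\varphi|^2-Ce/N-Cb .$$
This proves (12).

Finally, integrate (12) over $B'$ and use (11), (8) and (7):
$$\frac\gamma4\int_{B'}|D\varphi|^2\le\frac CN\int_Be+\frac Ct\int_Bb\le C|B|\Big(\frac EN+4^Nr\Big).\qquad\blacksquare$$

## 4. Proof of the Theorem

Since $u\in K$ almost everywhere, Lebesgue's differentiation theorem gives $|U\setminus U_0|=0$. Fix $x_0\in U_0$, and apply Section 3 with $m_0=\lim_{r\to0}m(x_0,r)$.

**One step.** Suppose that $B=B(x,r)$ satisfies (2), and let $0<\tau\le1/4$. By the interior estimate and (1), $r^2|DH|^2\le CE$ on $B(x,r/2)$. Together with the Proposition, this gives
$$E(x,\tau r)\le\big\langle|Du-Dh(x)|^2\big\rangle_{B(x,\tau r)}\le C_1\Big(\tau^2+\frac{\tau^{-n}}N\Big)E(x,r)+C_1\tau^{-n}4^Nr,$$
where $C_1$ is independent of $\tau$ and $N$. Fix $\tau$ with $C_1\tau\le1/4$, and then fix $N\ge\tau^{-n-2}$. For a constant $L\ge1$, we obtain
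$$E(x,\tau r)\le\tfrac\tau2\big(E(x,r)+Lr\big).$$
Thus $\Phi(x,r)=\max\{E(x,r),Lr\}^{1/2}$ satisfies
$$\Phi(x,\tau r)\le\sqrt\tau\,\Phi(x,r)\le\tfrac12\Phi(x,r). \tag{13}$$
Whenever $r\le1$, we have $\sqrt E+r\le2\Phi(x,r)$. So, by (7), there is a constant $M\ge1$ with
$$|m(x,\tau r)-m(x,r)|\le\tau^{-n}\big\langle|u-a|+|Du-A|\big\rangle_B\le M\Phi(x,r). \tag{14}$$

**Iteration.** Put
$$\Psi(x,r)=|m(x,r)-m_0|+2M\Phi(x,r).$$
If $r\le1$ and $\Psi(x,r)<\delta_N$, then (2) holds, and (13) and (14) give $\Psi(x,\tau r)\le\Psi(x,r)$. By induction, (2) and (13) hold at every radius $\tau^jr$. Hence
$$E(x,\tau^jr)\le\tau^j\Phi(x,r)^2\le\tau^j\qquad(j\ge0).$$
Given $0<s\le r$, choose $j$ with $\tau^{j+1}r<s\le\tau^jr$. Then
$$E(x,s)\le\tau^{-n}E(x,\tau^jr)\le\tau^{-n-1}\,s/r. \tag{15}$$

**Conclusion.** Since $\Psi(x_0,r)\to0$ as $r\to0$, we can fix $r\le1$ with $B(x_0,2r)\subset U$ and $\Psi(x_0,r)<\delta_N$. The function $\Psi(\cdot,r)$ is continuous, so (15) holds for all $x$ near $x_0$. By Campanato's criterion, $u$ is $C^{1,1/2}$ near $x_0$.

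Moreover, $u(x_0)=a_0\in K$, so $u$ takes values in $K$ on a smaller neighbourhood of $x_0$. Every point of that neighbourhood belongs to $U_0$. Hence $U_0$ is open and $u\in C^{1,1/2}_{\rm loc}(U_0;K)$. $\blacksquare$

## 5. A remark on the dependence on $u$

The cut-off in $|\varphi|$ addresses a real difficulty: $|Du-A|^2$ may concentrate on the small set where $u$ is far from its mean.

In the arXiv version of [EKT], the dependence on $u$ is handled by Lemma 3.2. (I have not compared the journal version.) A special case of that lemma says the following. If $w_j$ is bounded in $H^1(B(0,1))$ and $0<r_j\le\lambda_j^4\to0$, then along a subsequence
$$\int_{B(0,1)}\big|F(\lambda_jr_jw_j,\lambda_jDw_j)-F(0,\lambda_jDw_j)\big|=o(\lambda_j^2).$$

Boundedness in $H^1$ is not enough for this. Take $n\ge3$, $k=1$, $F(z,P)=(2+\sin z)|P|^2$ and $0\ne\psi\in C_c^\infty(B(0,1))$. Let
$$w_j(y)=s_j^{1-n/2}\psi(y/s_j),\qquad s_j^{n/2-1}=\lambda_jr_j .$$
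Then $w_j$ is bounded in $H^1$, but for large $j$ the integral equals $\lambda_j^2\int|\sin\psi|\,|D\psi|^2$.

The proof above needs no such statement. It freezes the first argument of $F$ only where $u$ is close to $a$. Elsewhere it uses the small energy of $S$ or the coercivity (F3).
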